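\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Signs and singularities of the pion-pion scattering lengths in a hot box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:} The s-wave scattering lengths $a_0$ and $a_2$ of the Nambu--Jona-Lasinio model with proper time regularization are treated analytically at arbitrary temperature $T$ and box size $L$. Under an explicit condition on the parameters, met by the set used in earlier numerical work, we prove that $a_0$ is singular at no more than one temperature for each $L$. For periodic quarks this pole exists in every box. For antiperiodic quarks it ends at a unique size $L_*$, which exceeds the size $L_c$ of chiral restoration for massless quarks and approaches it as $m^{2/3}$ when the current quark mass $m$ vanishes. This establishes the suggested link between the loss of the singularity and a volume-driven chiral transition. We also determine the signs of $a_0$ and $a_2$ and their scaling forms across the transition.

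\textbf{Keywords:} pion-pion scattering, finite volume, chiral restoration, critical size
\end{abstract}
\maketitle

\section{Introduction}

The pion owes its small mass and its weak interaction at low energy to the spontaneous breaking of chiral symmetry. At leading order its s-wave scattering lengths, in units of $m_\pi^{-1}$, take Weinberg's values $a_0=7m_\pi^2/(32\pi f_\pi^2)$ and $a_2=-m_\pi^2/(16\pi f_\pi^2)$ [1]. They should therefore respond strongly when the symmetry is restored, as is expected in heavy-ion collisions.

The Nambu--Jona-Lasinio (NJL) model [2] allows this response to be followed through the transition. Its threshold amplitudes were derived in Refs.~[3,4] and evaluated at finite temperature, with a momentum cutoff, in Refs.~[5--7]. These works found a resonance in $a_0$ at the temperature $T_d$ where $m_\sigma=2m_\pi$. They also found that both scattering lengths diverge at the Mott temperature, where $m_\pi$ is twice the constituent mass $M$. Both temperatures are known to merge with the critical temperature in the chiral limit [7].

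The matter made in a collision may be only a few fermi across [8], and chiral symmetry breaking then depends on the size and on the boundary condition [9--11]. An antiperiodic boundary condition (APBC) weakens it, while a periodic one (PBC) strengthens it. Wang and Guo [12] computed $a_0$ and $a_2$ numerically for five box sizes in the proper time scheme. They saw a jump in $a_0(T)$ that moves in opposite directions for the two boundary conditions and is absent in a small antiperiodic box. They suggested that its absence signals a chiral transition driven by the volume. This leaves open whether the jump is always unique, at which size it is lost, and how that size is related to the transition.

Here we answer these questions for the model of Ref.~[12], under the parameter condition (\ref{cond}) below. The results are as follows.
\begin{enumerate}
\item For each $L$, $a_0$ has at most one singularity in $T$. It lies in the window $1<m_\pi/M<2/\sqrt3$. For PBC it always exists, and $T_d(L)$ is strictly decreasing. For APBC it exists only for $L\ge L_*$, and $T_d(L)$ increases strictly from zero.
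\item Let $M$ be below the ultraviolet cutoff. Then $a_2<0$ everywhere, and $a_0>0$ everywhere below the pole. Beyond the pole $a_0<0$ until the pion becomes heavy, in a sense made precise below.
\item Let $T_c(L)$ and $L_c$ mark the transition for massless quarks. Then $T_d<T_c<T_{\rm Mott}$ and $L_*>L_c$. The differences vanish as $m^{2/3}$ with explicit coefficients.
\end{enumerate}
The main tool is that $T$, $L$ and the boundary condition enter through a single positive function. It was noticed in Ref.~[11] that the size of this function orders the quark masses. We show that it also orders the position of the pole.

Section~\ref{model} sets up the model. Section~\ref{pion} gives the loop functions and the bounds imposed on them by the pion mass equation. The three results are derived in Section~\ref{scat}, and Section~\ref{concl} discusses their scope.

\section{NJL model in a finite box}\label{model}

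We take
\begin{equation}
\mathcal L=\bar\psi(i\gamma^\mu\partial_\mu-m)\psi+G\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right],
\end{equation}
with $m,G>0$ and $N=N_cN_f=6$, at leading order in $1/N_c$. The proper time rule [13] is
\begin{equation}\label{rule}
X^{-n}\to\frac1{(n-1)!}\int_{\tau_{UV}}^{\tau_{IR}}d\tau\,\tau^{n-1}e^{-\tau X},
\qquad \tau_{UV}=\Lambda^{-2},\quad \tau_{IR}=\lambda^{-2}.
\end{equation}
All $\tau$ integrals below have these limits. In a cubic box, Poisson summation turns the sum over Matsubara frequencies and momenta into
\begin{equation}\label{W}
W(\tau)=\frac{T}{L^3}\sum_{k,\vec p}e^{-\tau(\omega_k^2+\vec p^{\,2})}
=\frac{1}{(4\pi\tau)^2}\,\theta_4\big(e^{-1/(4\tau T^2)}\big)\,\vartheta\big(e^{-L^2/(4\tau)}\big)^3 .
\end{equation}
Here $\vartheta=\theta_4$ for APBC and $\vartheta=\theta_3$ for PBC, with
\[
\theta_3(q)=\sum_{n\in\mathbb Z}q^{n^2},\qquad
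\theta_4(q)=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}=\prod_{n\ge1}(1-q^{2n})(1-q^{2n-1})^2 .
\]
It follows that $W>0$ and that
\begin{equation}\label{mono}
\partial_TW<0\quad(T>0),\qquad \partial_LW>0\quad(\text{APBC}),\qquad \partial_LW<0\quad(\text{PBC}).
\end{equation}
As $T\to\infty$, $W$ tends to zero. As $L\to0$, it tends to zero for APBC and to infinity for PBC. These limits are uniform in $\tau$.

The gap equation is
\begin{equation}\label{gap}
1-\frac mM=8GN\int w\,d\tau,\qquad w=We^{-\tau M^2}.
\end{equation}
For $M>0$ its left side increases and its right side decreases. It thus has one positive root, which satisfies $M>m$ and decreases when $W$ decreases. At $m=0$ a positive root exists exactly when
\begin{equation}\label{t}
t(T,L)\equiv8GN\int W\,d\tau-1
\end{equation}
is positive. The line $t=0$ defines $T_c(L)$. For APBC it reaches $T=0$ at a size $L_c$.

Throughout we assume that $m_\pi\le M$ in the infinite-volume vacuum, and that
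\begin{equation}\label{cond}
\rho\equiv\frac{\Lambda^2}{\lambda^2}\ge9,\qquad
m\left(1+\frac{5\rho}4\right)\le M_1\equiv\sqrt{\frac65}\,\lambda .
\end{equation}
Ref.~[12] uses $m=4.8$ MeV, $G=3.19\times10^{-6}$ MeV$^{-2}$, $\Lambda=1080$ MeV and $\lambda=190$ MeV, and finds $M=202.3$ MeV and $m_\pi=135.1$ MeV in the vacuum. For this set $\rho=32.3$, and the second inequality reads $198.7\le208.1$ in MeV. The assumptions therefore hold.

\section{Pion mass and loop functions}\label{pion}

Write
\[
s=m_\pi^2,\qquad r=\frac{s}{4M^2},\qquad y=\tau s,\qquad \av{f}=\int\tau\,w\,f\,d\tau .
\]
We need the Euclidean loops $I_{ab}$ with integrand $[(p+k)^2+M^2]^{-a}(p^2+M^2)^{-b}$ at $k^2=-s$. As in Ref.~[12], they are defined by introducing a Feynman parameter, shifting $p$, applying Eq.~(\ref{rule}) and then discretizing $p$. At $T>0$ this order of operations is part of the scheme. It gives
\begin{equation}
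I\equiv I_{11}=\av F,\qquad sI_{12}=\tfrac12\av{yF},\qquad s^2I_{22}=\av{y^2F'},
\end{equation}
where
\begin{equation}\label{F}
F(y)=\int_0^1e^{yz(1-z)}dz=\sum_{n\ge0}f_ny^n,\qquad f_0=1,\quad f_n=\frac{f_{n-1}}{2(2n+1)} .
\end{equation}
The recursion, the convexity of $\ln F$ and the bound $z(1-z)\le1/4$ imply, for $y\ge0$,
\begin{equation}\label{Fprop}
2yF'=1-F+\tfrac12yF,\qquad \tfrac16\le F'/F\le\tfrac14,\qquad 1\le F\le e^{y/4}.
\end{equation}
Put $d_n=f_n\av{y^n}>0$, $v=1+yF/2$ and $b=1+yF+y^2F'/2$. The combinations that enter the amplitudes are
\begin{equation}\label{series}
\begin{aligned}
I_0&=\av1=d_0, & I&=\sum d_n,\\
J&=\av{F(4y)}=\sum4^nd_n, & V&=\av v=\sum(2n+1)d_n,\\
Z&=\tfrac12(I+V)=\sum(n+1)d_n,\quad & B&=\av b=\sum(n+1)(2n+1)d_n .
\end{aligned}
\end{equation}

In the random phase approximation the pion mass obeys [2,12]
\begin{equation}\label{pi}
sI=\frac{m}{4GNM}.
\end{equation}
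The left side increases from $0$ to $\infty$ with $s$, so the root is unique. By the implicit function theorem, $M$ and $s$ depend smoothly on the positive continuous function $W$.

We now collect the bounds needed later. Define
\[
\kappa=\frac M{M_1},\qquad Y=s\tau_{IR}=\frac{24}5\kappa^2r,\qquad
\bar y=\frac{\av{yF}}{I},\qquad \hat y=\frac{\av{y^2F}}{\av{yF}} .
\]
Then $\bar y\le\hat y\le Y$, the first step by the Cauchy--Schwarz inequality. Dividing Eq.~(\ref{pi}) by Eq.~(\ref{gap}) and using $I\ge\tau_{UV}\int w\,d\tau$ gives
\begin{equation}\label{eta}
sI=\eta\int w\,d\tau,\qquad s\le\eta\Lambda^2,\qquad \eta\equiv\frac{2m}{M-m}.
\end{equation}
For $\kappa\ge1$, Eq.~(\ref{cond}) gives $M-m\ge5\kappa\rho m/4$, and hence
\begin{equation}\label{heavy}
Y\le\frac8{5\kappa},\qquad r\le\frac1{3\kappa^3}\qquad(\kappa\ge1).
\end{equation}
For $\kappa\ge1/2$ it gives $M-m\ge\kappa m(5\rho/4-1)\ge41\kappa\rho m/36$. We combine this with $\int w\,d\tau\le\av{F/\tau}$ and with the Kantorovich inequality $\av{F/\tau}\av{\tau F}\le I^2(1+\rho)^2/(4\rho)$. The result is
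\begin{equation}\label{ybar}
\bar y\le\eta\,\frac{(1+\rho)^2}{4\rho}\le\frac{200}{369\kappa}<\frac5{9\kappa}\qquad(\kappa\ge\tfrac12).
\end{equation}

Next let $\gamma=M^2+\pi^2T^2+p_0^2-s/4$, with $p_0^2=3\pi^2/L^2$ for APBC and $p_0=0$ for PBC. By Eqs.~(\ref{W}) and (\ref{Fprop}), $wFe^{\gamma\tau}$ does not increase with $\tau$. In the variable $\xi=\tau-\tau_{UV}$, the weight $\tau^2wF$ is therefore $\xi^2e^{-\gamma\xi}$ times a non-increasing function. If $\gamma>0$, the mean of $\xi$ in this weight is at most $3/\gamma$, so
\begin{equation}\label{yhat}
\hat y\le s\left(\Lambda^{-2}+3/\gamma\right).
\end{equation}

These estimates yield
\begin{equation}\label{moment}
\frac{\av{y^2F}}I=\bar y\hat y\le\frac{16}3\,r
\qquad\text{if } M\le\Lambda \text{ and either } \kappa\ge\tfrac12 \text{ or } \hat y\le4 .
\end{equation}
There are three cases. For $\kappa\le1/2$ and $\hat y\le4$, we have $\bar y\hat y\le4Y\le24r/5$. For $1/2\le\kappa\le2$, Eq.~(\ref{ybar}) gives $\bar yY\le8\kappa r/3$. For $\kappa\ge2$ we have $r\le1/24$, so Eq.~(\ref{yhat}) gives $\hat y\le4r(1+72/23)<17r$, while $\bar y<5/18$.

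The restriction $M\le\Lambda$ is mild for the parameters of Ref.~[12]. For APBC, $M$ never exceeds its vacuum value. For PBC the restriction holds at all $T$ if $L\ge0.5$ fm, because the right side of Eq.~(\ref{gap}) at $M=\Lambda$, $T=0$, $L=0.5$ fm is only about $0.7$.

\section{Scattering lengths}\label{scat}

For pions at rest, the box and $\sigma$-exchange amplitudes of Refs.~[4--6,12] read in our notation
\begin{equation}
(T_a,\,T_c,\,T_d,\,T_e)=8Ng_{\pi qq}^4\left(-Z,\,-B,\,\frac{I^2}D,\,\frac{V^2}H\right),
\qquad g_{\pi qq}^{-2}=2NZ,
\end{equation}
where
\begin{equation}\label{DH}
D=(1-4r)J+rI,\qquad H=I_0+rI
\end{equation}
are proportional to the inverse $\sigma$ propagator at energies $2m_\pi$ and $0$. The isospin sums $32\pi a_0=6T_a-T_c+3T_d+2T_e$ and $32\pi a_2=2(T_c+T_e)$ become
\begin{equation}\label{a}
a_0=\frac{\mathcal A}{16\pi NZ^2},\quad
\mathcal A=B-6Z+\frac{3I^2}D+\frac{2V^2}H,\qquad
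a_2=-\frac{B-V^2/H}{8\pi NZ^2}.
\end{equation}
From here on $T_d$ again denotes the temperature of the pole.

Since $Z$ and $H$ are positive, $a_2$ is always finite, and $a_0$ is singular exactly where $D=0$. Because $J>I$, we have $D>0$ for $r\le1/4$ and $D<(1-3r)I$ for $r>1/4$. Every singularity therefore has
\begin{equation}\label{window}
\tfrac14<r<\tfrac13,\qquad\text{that is,}\qquad M<m_\pi<\tfrac2{\sqrt3}M .
\end{equation}
It also has $Y\le8/5$. For $\kappa<1$ this follows from $Y=24\kappa^2r/5$, and for $\kappa\ge1$ from Eq.~(\ref{heavy}).

\medskip\noindent\emph{Uniqueness of the pole.}
We show that $D$ can cross zero in only one direction when $W$ decreases. Write
\[
D=rI(1-\Phi),\qquad \Phi=\left(1-\frac{M^2}s\right)R,\qquad R=\frac{4J}I>4 .
\]
Start from a point with $\Phi=1$, where $r=R/[4(R-1)]$. Apply a variation $\delta W=-\phi W$, with $\phi(\tau)\ge0$ continuous and not identically zero. With $\epsilon=-\delta M^2$ we have $\delta w=(\epsilon\tau-\phi)w$. Varying Eq.~(\ref{gap}) and using Eq.~(\ref{pi}) gives
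\begin{equation}\label{eps}
\epsilon=\frac1H\int w\phi\,d\tau>0 .
\end{equation}

Let $P(y)=yF(y)$, so that $sI=\int wP(y)d\tau$ and $RsI=\int wP(4y)d\tau$. The logarithmic derivatives of these two integrals with respect to $s$ are
\[
\alpha=\frac ZI=1+\frac{\av{yF'(y)}}I,\qquad \beta=1+\frac{\av{4yF'(4y)}}J .
\]
Put $\mu=-\delta\ln M=\epsilon/(2M^2)$. The variations of Eq.~(\ref{pi}) and of $\Phi$ are
\begin{align*}
\mu&=\alpha\,\delta\ln s+\frac1{sI}\int\delta w\,P(y)\,d\tau,\\
\delta\Phi&=(R-1)(\delta\ln s+2\mu)+\beta\,\delta\ln s+\frac1{RsI}\int\delta w\,P(4y)\,d\tau-\mu .
\end{align*}
Eliminating $\delta\ln s$, we obtain
\begin{equation}\label{dPhi}
sI\,\delta\Phi=\int w\phi\,Q\,d\tau+\epsilon\,C,
\end{equation}
with
\[
c=\frac{R-1+\beta}\alpha,\qquad Q=cP(y)-\frac{P(4y)}R,\qquad C=2rI(2R-3+c)-\av Q .
\]

Both $Q$ and $C$ are positive. From Eq.~(\ref{Fprop}) and $Y\le8/5$,
\[
1+\bar y/6\le\alpha\le7/5,\qquad 1\le\beta\le13/5 .
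\]
The series (\ref{series}) give $(R-1)/\alpha=(4J-I)/Z\ge3$, so $c\ge3+5/7$. On the other hand $P(4y)/R\le yF(4y)\le e^{6/5}P(y)<3.4\,P(y)$. Hence $Q>0$.

For $C$, note that $F(4y)/F(y)$ increases with $y$ by Eq.~(\ref{Fprop}). Chebyshev's integral inequality then gives $\av{yF(4y)}/J\ge\bar y$, which means $\av Q\le(c-1)\bar yI$. Also $2r(2R-3+c)=R+2r(c-1)$ and $2r>1/2$. Therefore
\[
C/I>R-(c-1)(\bar y-\tfrac12).
\]
This is positive if $\bar y\le1/2$. If $1/2<\bar y\le8/5$, the bounds on $\alpha$ and $\beta$ give
\[
(c-1)(\bar y-\tfrac12)\le\left(R+\tfrac35\right)\frac{\bar y-1/2}{1+\bar y/6}
\le\frac{33}{38}\left(R+\tfrac35\right)<R,
\]
where the last step uses $R>4$. Thus $C>0$, and $\delta D=-rI\,\delta\Phi<0$ at every zero of $D$.

The argument used only the positivity of $W$ and Eq.~(\ref{cond}). It applies along the straight line between any two weights. A smooth function with negative slope at each of its zeros cannot return to zero, so
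\begin{equation}\label{compare}
W_1\ge W_2,\quad W_1\not\equiv W_2,\quad D[W_1]\le0\quad\Longrightarrow\quad D[W_2]<0 .
\end{equation}

The sign of $D$ is known in three limits. In the infinite-volume vacuum $r\le1/4$, so $D>0$. When $W\to0$, Eqs.~(\ref{gap}) and (\ref{pi}) force $M\to m$ and $s\to\infty$, so $D<0$. When $W\to\infty$, Eqs.~(\ref{gap}) and (\ref{eta}) force $M\to\infty$ and $s\to0$, so $D>0$. Continuity and Eqs.~(\ref{mono}) and (\ref{compare}) now fix the whole singular set.
\begin{itemize}
\item For PBC, $D>0$ at $T=0$ for every $L$. There is exactly one singular temperature $T_d(L)$. It decreases strictly with $L$ and tends to infinity as $L\to0$.
\item For APBC, $D$ vanishes at $T=0$ for exactly one size $L_*$. If $L<L_*$, then $D<0$ and $a_0$ is finite at all temperatures. If $L>L_*$, there is exactly one singular temperature $T_d(L)$. It increases strictly with $L$ and tends to zero as $L\downarrow L_*$.
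\end{itemize}
Whenever $T_d>0$ we have $\partial_TD<0$ there. The singularity is then a simple pole, at which $a_0$ jumps from $+\infty$ to $-\infty$.

\medskip\noindent\emph{Sign of $a_2$.}
In this paragraph and the next we assume $M\le\Lambda$. Write $v^2/b=1+h$. By Eq.~(\ref{Fprop}),
\[
h=\frac{y^2(F^2-2F')}{4b}\le\frac{y^2F\,(F-1/3)}{4b}.
\]
Since $F-1\le yF'\le yF/4$, we have $F-1/3\le2b/3$, and so $h\le y^2F/6$.

We also have $h\le yF/6$. As $b\ge1+yF+y^2F/12$, it suffices to check that $yF(1-y/6)\le2+y$. This is clear for $y\ge6$. For $y<6$ it follows from $e^{y/4}(1-y/6)\le2\sqrt e/3<4/3$.

The second bound on $h$ gives $\av h\le YI/6=4\kappa^2rI/5$. The first, with Eq.~(\ref{moment}), gives $\av h\le8rI/9$ for $\kappa\ge1/2$. In all cases
\[
\av h\le(1-\chi)\,rI,\qquad \chi=\max\left\{\frac19,\;1-\frac{2M^2}{3\lambda^2}\right\}.
\]
The Cauchy--Schwarz inequality gives $V^2\le B\av{v^2/b}\le B(H-\chi rI)$. Applied to the series (\ref{series}), it also gives $Z^2\le IB$. Using $H\le(1+r)I$ and Eq.~(\ref{pi}), we arrive at
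\begin{equation}\label{a2}
a_2\le-\frac{\chi}{8\pi NI}\,\frac r{1+r}
=-\chi\,\frac{GM}{2\pi m}\,\frac{m_\pi^4}{m_\pi^2+4M^2}<0 .
\end{equation}
The isospin-2 channel is thus repulsive on both sides of the crossover. The bound tends to $-\infty$ as $T\to\infty$, so a minimum of $a_2(T)$, as reported in Ref.~[12], can only be a local one.

The repulsion also holds in the cutoff scheme with the loop functions of Ref.~[6]. There $I_0$, $I$, $V$ and $B$ are sums over modes, with common positive weights, of
\[
1,\qquad u,\qquad 2u^2-u,\qquad 4u^3-3u^2,\qquad\text{where}\quad u=\frac{4E_p^2}{4E_p^2-s},\quad E_p^2=\vec p^{\,2}+M^2 .
\]
In a box with at least one mode below the cutoff, $sI$ increases from $0$ to $\infty$ below the lowest pair level. The pion root lies in that interval, so all $u$ are finite and exceed $1$. Then $(2u^2-u)^2<u(4u^3-3u^2)$ gives $V^2<IB$, and $u\le1+ru$ gives $I\le H$. Hence $a_2$ is finite and negative at every temperature. Its Mott divergence in that scheme requires infinite volume.

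\medskip\noindent\emph{Sign of $a_0$.}
We return to the proper time scheme and first let $D>0$. Insert $I^2/D\ge2I-D$ and $V^2/H\ge2V-H$ into Eq.~(\ref{a}), and use Eq.~(\ref{series}). This gives
\begin{equation}\label{Alow}
\mathcal A\ge r(12J-5I)-\sum_{n\ge2}\left(3\cdot4^n-2n^2-5n-5\right)d_n ,
\end{equation}
where $r(12J-5I)=\sum_{n\ge1}(3\cdot4^n-5)\,rd_{n-1}\ge7rI$.

If $M^2\tau_{IR}\le5/2$, then $d_n\le Yd_{n-1}/10\le rd_{n-1}$ for $n\ge2$. Comparing the two sums term by term leaves $\mathcal A\ge7rI_0$.

If $M^2\tau_{IR}>5/2$, then $\kappa>10/7$, and Eq.~(\ref{heavy}) gives $Y<28/25$. Hence $d_{n+1}\le Yd_n/14\le2d_n/25$ for $n\ge2$. By Eq.~(\ref{moment}), the subtracted sum in Eq.~(\ref{Alow}) is at most
\[
\frac{48\,d_2}{1-8/25}=\frac{20}{17}\av{y^2}\le\frac{320}{51}\,rI<7rI .
\]
In both cases $a_0>0$. So $a_0$ has no zero below $T_d$.

Now let $D<0$ and $\hat y\le4$. Equation (\ref{Fprop}) gives
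\[
6Z-B=\left\langle2+3F+\tfrac34yF-\tfrac14y-\tfrac18y^2F\right\rangle
\ge2I_0+3I+\frac{4-\hat y}8\av{yF}\ge2I_0+3I .
\]
Since $V=I_0+\bar yI/2$, the Cauchy--Schwarz inequality and Eq.~(\ref{moment}) give
\[
\frac{V^2}H\le I_0+\frac{\bar y^2I}{4r}\le I_0+\frac43I .
\]
Therefore $\mathcal A\le-I/3+3I^2/D$, and $a_0<0$. This applies both to $T>T_d$ and to antiperiodic boxes with $L<L_*$. The condition $\hat y\le4$ holds whenever
\begin{equation}\label{light}
m_\pi\le2\lambda,\qquad\text{or}\qquad \gamma>0\ \text{ and }\ m_\pi^2\left(\Lambda^{-2}+3/\gamma\right)\le4 .
\end{equation}

Some such condition is necessary. If $m_\pi^2\ge10\Lambda^2$, then $y\ge10$ and $r>1$, so $B-6Z\ge2I$ and $|D|>2I$. Thus $a_0$ is positive again, though far outside the range where the model is useful.

\medskip\noindent\emph{Relation to the chiral transition.}
Equations (\ref{gap}), (\ref{t}) and (\ref{pi}) give the identity
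\begin{equation}\label{tid}
t=8GN\int W\big(1-e^{-\tau M^2}\big)d\tau-\frac mM
=4GN\int w\left[2\big(e^{y/(4r)}-1\big)-yF\right]d\tau ,
\end{equation}
in which $4GN\int w\,yF\,d\tau=m/M$. For $r<1/3$ we have $2(e^{y/(4r)}-1)>\frac32ye^{3y/8}\ge\frac32yF$. For $r\ge1$ we use $yF\ge4(e^{y/4}-1)$, which follows from $z(1-z)\ge z/2$ on $[0,1/2]$. Hence
\begin{equation}
t>\frac m{2M}\quad\text{if } D\ge0,\qquad\qquad t\le-\frac m{2M}\quad\text{if } m_\pi\ge2M .
\end{equation}
The pole lies strictly inside the broken phase of the massless theory, and every Mott point lies strictly outside it. Whenever the pole exists,
\begin{equation}\label{order}
T_d(L)<T_c(L)<T_{\rm Mott}(L),\qquad\text{and for APBC}\quad L_*>L_c .
\end{equation}

Now let $m\to0$ at fixed $G$, $\Lambda$ and $\lambda$. Our assumptions hold for all small $m$, since $t>0$ in the vacuum. Keep $T$ and $1/L$ bounded, and define
\[
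I_*=\int\tau W\,d\tau,\qquad \Delta=(2GNI_*m^2)^{1/3},\qquad x=t/\Delta .
\]
Suppose that $x$ stays bounded. The first form of Eq.~(\ref{tid}) then gives $M=O(m^{1/3})$, and in turn $m/M=O(m^{2/3})$. So $M$ is of exact order $m^{1/3}$, and $s$ is of exact order $m^{2/3}$ by Eq.~(\ref{pi}). All six functions in Eq.~(\ref{series}) equal $I_*[1+O(m^{2/3})]$. Substituting $M^3=m/(16GNrI)$ into Eq.~(\ref{tid}), and simplifying Eq.~(\ref{a}), we find
\begin{equation}\label{scaling}
x=\frac{1-2r}{r^{2/3}},\qquad
a_0=\frac1{16\pi NI_*}\,\frac{r(7+15r)}{(1-3r)(1+r)},\qquad
a_2=-\frac1{8\pi NI_*}\,\frac r{1+r}.
\end{equation}
The errors are $O(m^{2/3})$, provided for $a_0$ that $r$ stays away from $1/3$. The first relation is a decreasing bijection from $r>0$ onto the real line. The last one shows that Eq.~(\ref{a2}) is asymptotically an equality.

Equation (\ref{scaling}) has the form of the tree-level linear sigma model, as expected when the quark loops become pointlike [7]. The ratio $a_0/a_2$ depends on $x$ alone, whether the transition is reached by heating or by shrinking the box:
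\begin{center}
\begin{tabular}{l|ccccc}
 & \ broken side\ & \ pole\ & \ critical line\ & \ Mott point\ & \ restored side\\ \hline
$r$ & $0$ & $1/3$ & $1/2$ & $1$ & $\infty$\\
$x$ & $+\infty$ & $3^{-1/3}$ & $0$ & $-1$ & $-\infty$\\
$a_0/a_2$ & $-7/2$ & $\mp\infty$ & $29/2$ & $11/2$ & $5/2$
\end{tabular}
\end{center}

The pole and the Mott point do lie in this scaling region. At both, $1/4<r\le1$, so Eq.~(\ref{eta}) gives $M^2(M-m)<2m\Lambda^2$. Equation (\ref{tid}) then gives $t=O(M^2)=O(m^{2/3})$. At the pole, moreover, $r=R/[4(R-1)]=1/3+O(m^{2/3})$. Expanding $t$ about its simple zero, we obtain
\begin{equation}\label{shift}
L_*=L_c+\frac{3^{-1/3}\Delta}{\partial_Lt},\qquad
T_d=T_c-\frac{3^{-1/3}\Delta}{|\partial_Tt|},\qquad
T_{\rm Mott}=T_c+\frac{\Delta}{|\partial_Tt|},
\end{equation}
each up to $O(m^{4/3})$. The right sides are evaluated on the critical line, and the last two relations hold at fixed $L$ with $T_c(L)>0$. Thus the size at which the singularity is lost tends to the size at which chiral symmetry is restored. In addition,
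\begin{equation}
\lim_{m\to0}\frac{T_c-T_d}{T_{\rm Mott}-T_c}=3^{-1/3}
\end{equation}
for every such box and for either boundary condition.

The critical line follows from
\[
t=\frac{3G}{\pi^2}\int_{\lambda^2}^{\Lambda^2}d\zeta\;\theta_4\big(e^{-\zeta/(4T^2)}\big)\,\vartheta\big(e^{-\zeta L^2/4}\big)^3-1,
\]
which can be integrated term by term. For the parameters of Ref.~[12], the leading terms of these series give the following values.
\begin{itemize}
\item At $T=0$ with APBC, $L_c\simeq1.70$ fm, $I_*\simeq0.0143$ and $\partial_Lt\simeq0.154$ fm$^{-1}$. By Eq.~(\ref{order}), no antiperiodic box of side up to $L_c$ has a pole at any temperature. Equation (\ref{shift}) estimates $L_*\approx1.8$ fm.
\item At $L=\infty$, $T_c\simeq143$ MeV, $I_*\simeq0.0147$ and $|\partial_Tt|\simeq1.82\times10^{-3}$ MeV$^{-1}$. Equation (\ref{shift}) estimates $T_d\approx134$ MeV and $T_{\rm Mott}\approx156$ MeV. The numerical Mott temperature of Ref.~[12] is about $155$ MeV.
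\end{itemize}
The estimates from Eq.~(\ref{shift}) are of leading order in $m$ and are not bounds.

\section{Conclusion}\label{concl}

We have determined the singular set of $a_0$ in the whole plane of temperature and box size. It is one monotonic line. For periodic quarks the line extends to arbitrarily small boxes. For antiperiodic quarks it ends at a size $L_*>L_c$, with $L_*-L_c\propto m^{2/3}$ for small $m$. The loss of the singularity seen in Ref.~[12] is therefore a signal of the volume-driven chiral transition, and it occurs slightly before the transition as the box shrinks. For $M\le\Lambda$, $a_2$ is always negative, and $a_0$ is positive up to the pole and negative beyond it under condition (\ref{light}). Equation (\ref{compare}) does not use the cubic form of $W$, so it also applies to slabs and unequal boxes.

These statements concern the leading order in $1/N_c$, at which a finite system can have a sharp transition. The scattering lengths are the threshold amplitudes of Ref.~[12], and are not extracted from two-pion energy levels. The pole is exact because the infrared cutoff removes the quark continuum; with a momentum cutoff in infinite volume, the $\sigma$ width rounds it to a peak [7]. We have not determined the local extrema of $a_2(T)$ or the effect of meson loops on the exponent $2/3$.

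\end{document}
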